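\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introex}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\cT{{\mathcal T}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\def\quot{/\!\!/}

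\title[Large minimal log discrepancies and Cox rings]
{Large minimal log discrepancies, Cox rings \\ and compound du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $n \le 3$, a point of minimal log discrepancy at least
$n-1$ is smooth or compound du Val. We prove this in every dimension
for log terminal varieties with a torus action of complexity one and,
more generally, for singularities having a complete intersection as
their Cox ring. For these, we also show that a point of minimal log
discrepancy greater than $n-2$ is a cyclic quotient of a smooth or
compound du Val point. The proofs rest on a descent theorem for crepant
modifications and quotients, which reduces the question for arbitrary
varieties to the $\QQ$-factorial terminal case.
\end{abstract}

\maketitle

\section{Introduction}

Let us first recall the situation in low dimensions. We work
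over~$\CC$ and write $\mld_x(X)$ for the minimal log discrepancy of a
normal $\QQ$-Gorenstein variety $X$ at a closed point~$x$. A singular
surface point has minimal log discrepancy at most one, with equality
precisely for the du Val singularities. A singular threefold point has
minimal log discrepancy at most two, with equality precisely for the
compound du Val singularities~\cite{Re,Am}. Moreover, every terminal
threefold point is a cyclic quotient of a smooth or a compound du Val
point~\cite{Re2}.

In dimension $n$, a singularity is \emph{compound du Val} if $n-2$
general hypersurfaces through it cut out a du Val singularity.
By \emph{at most compound du Val} we mean smooth or compound du Val.
The low dimensional results lead to the question whether every point
$x$ of every $n$-dimensional $X$ has the following property:
\begin{equation}
\tag{D}
\text{if } \mld_x(X) \ge n-1,
\text{ then $x$ is at most compound du Val.}
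\end{equation}
This contains Shokurov's conjecture that $\mld_x(X) > n-1$ forces
smoothness, see~\cite{Sh} and~\cite[Conj.~0.2]{Am}, and adds its
boundary case. Ishii and Reguera~\cite{IR} established~(D) for local
complete intersections, as a consequence of the analogous statement
for Mather discrepancies. For toric varieties, the smoothness part is
due to Ambro~\cite{Am}, and the Gorenstein case of~(D) follows from the
classification of lattice polytopes of degree one~\cite{BN}. The bound
$\mld_x(X) \le n$ was studied for torus actions of complexity one by
Meier~\cite{Me} and has recently been proved in general by
Landi~\cite{La}.

Our first result settles the question for varieties with a torus
action of \emph{complexity one}, that is, with an effective action of
a torus of dimension $n-1$. The three-dimensional compound du Val
singularities of this kind are listed in~\cite{ABHW}.

\begin{introthm}
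\label{thm:cplone}
Let $X$ be an $n$-dimensional log terminal variety with a torus action
of complexity one and let $x \in X$.
\begin{enumerate}
\item
One has $\mld_x(X) \ge n-1$ if and only if $x$ is at most compound
du Val.
\item
If $\mld_x(X) > n-2$ holds, then the index one cover of $x \in X$ is
at most compound du Val.
\end{enumerate}
\end{introthm}

The torus action enters only through the fact that the Cox ring is a
complete intersection. As in~\cite[Sec.~1.6.4]{ADHL}, we call the
action of a reductive group $G$ on a normal affine variety $Y$
\emph{strongly stable} if $Y \to Y \quot G$ is a $G$-torsor over an
open set whose preimage has a complement of codimension at least two.
For example, an affine variety with finitely generated Cox ring is a
strongly stable quotient of the spectrum of that ring by a quasitorus.

\begin{introthm}
\label{thm:ci}
Let $Y$ be a normal affine local complete intersection with a strongly
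stable action of a linear algebraic group $G$ whose unit component is
a torus. If $X = Y \quot G$ is $\QQ$-Gorenstein of dimension $n$, then
both assertions of Theorem~\ref{thm:cplone} hold for~$X$.
\end{introthm}

This covers all quotient, hyperquotient and toric singularities. There
is no bound on the dimension or the embedding codimension of $Y$.
Theorem~\ref{thm:ci} is a consequence of the following descent
statement, in which the singularities upstairs are not restricted to
any special class.

\begin{introthm}
\label{thm:descent}
Let $X$ be a normal $\QQ$-Gorenstein variety and let $x \in X$.
Then $x$ has property~{\rm (D)} in each of the following cases.
\begin{enumerate}
\item
There is a projective crepant birational morphism $X' \to X$ with $X'$
normal such that every point over $x$ has property~{\rm (D)}.
\item
$X = Y \quot G$ is a strongly stable quotient, the unit component of
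$G$ is a torus, $Y$ is $\QQ$-Gorenstein and all its points have
property~{\rm (D)}.
\end{enumerate}
\end{introthm}

We do not prove~(D) for arbitrary varieties. The next result says
what remains open.

\begin{introthm}
\label{thm:reduction}
If all points of $\QQ$-factorial terminal $n$-folds have
property~{\rm (D)}, then so do all points of normal $\QQ$-Gorenstein
$n$-folds.
\end{introthm}

In view of~\cite{IR}, the task behind Theorem~\ref{thm:descent} is to
recognize complete intersections. Our main tool for this is a statement
on contractions of singular varieties.

\begin{introthm}
\label{thm:lci}
Let $f \colon X' \to X$ be a projective crepant birational morphism of
normal varieties, where $X'$ is a local complete intersection with
canonical singularities. If $f^{-1}(x)$ is of dimension at most one and
contains only finitely many singular points of~$X'$, then $X$ is a
local complete intersection at $x$.
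\end{introthm}

\begin{introex}
The finiteness assumption is needed. Let $X$ be the anticanonical cone
over the quintic del Pezzo surface $S$, which is not a complete
intersection. Contracting the zero section of the canonical bundle of
$S$ along a conic bundle $S \to \PP^1$ gives a crepant modification
$X' \to X$ with fibre $\PP^1$ over the vertex. The variety $X'$ is a
hypersurface in a vector bundle and is singular along this fibre.
\end{introex}

To prove Theorem~\ref{thm:lci}, we alternate between deforming $X'$
and contracting single curves, and we analyze the fibre by means of a
chain of thickenings. Both techniques have their origin in the theory
of threefold flips and flops~\cite{KM92,KaMo,Ka}. The use of Euler
characteristics of weighted neighbourhoods in
Section~\ref{sec:chain} follows an idea of Ando~\cite{An}.

\tableofcontents

\section{Curve contractions}

We refer to~\cite{KM} for the singularities of the minimal model
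program. Points are closed unless they are called generic, fibres are
scheme-theoretic, $\edim$ denotes the embedding dimension and ``lci''
stands for local complete intersection. Property~(D) can be checked
\'etale locally and holds trivially for $n \le 1$. We will use the
following known results.

\begin{theorem}
\label{thm:known}
Let $X$ be normal and $\QQ$-Gorenstein of dimension $n \ge 2$.
\begin{enumerate}
\item
\cite{Re}, \cite[Thm.~5.34]{KM}.
If $X$ is a canonical Gorenstein threefold, then every point with
$\mld_x(X) \ge 2$ is at most compound du Val.
\item
\cite[Cor.~1.6]{IR}.
If $X$ is lci at $x$, then $\mld_x(X) \le n$ holds. The value $n$
occurs exactly at the smooth points and the value $n-1$ exactly at the
compound du Val singularities. In particular, $x$ has
property~{\rm (D)}.
\item
\cite[Prop.~2.3]{Am}.
If $X$ is log canonical at the generic point $\eta$ of a subvariety
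$W$, then $\mld_x(X) = \mld_\eta(X) + \dim W$ holds for general
$x \in W$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{curve contraction} is a projective birational morphism
$f \colon X' \to X$ of normal varieties together with a point
$x \in X$ such that
\begin{enumerate}
\item
$X$ is affine, $Rf_*\cO_{X'} = \cO_X$ holds and all fibres have
dimension at most one,
\item
$X'$ is lci and canonical and has only finitely many singular points
on the \emph{central fibre} $Z := f^{-1}(x)$,
\item
$\omega_{X'}$ has degree zero on every curve in $Z$.
\end{enumerate}
We say that $f$ has \emph{smooth source} if $X'$ is smooth.
The \emph{length} of $f$ is the sum of the multiplicities of $Z$ along
its curves. We write $\mm$ for the ideal of $x$ and freely replace $X$
with affine \'etale neighbourhoods of $x$.
\end{definition}

As canonical singularities are rational, the morphism of
Theorem~\ref{thm:lci} is a curve contraction near $x$.

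\begin{remark}
\label{rem:basic}
Let $f$ be a curve contraction. Then $H^2$ vanishes for all coherent
sheaves on $X'$. Hence $H^1(\cO_W) = 0$ holds for every closed
subscheme $W \subseteq X'$, and the curves in $Z$ are smooth and
rational. By the theorem on formal functions, $\omega_{X'}$ is trivial
near $Z$. Thus, $f$ is crepant and $X$ is canonical and Gorenstein
near~$x$. If $W$ is supported on $Z$ and satisfies $h^0(\cO_W)=1$, then
$\mm$ vanishes on $W$, which means $W \subseteq Z$. If $X'$ is smooth,
then $\mld_x(X) \ge n-1$ holds because of $\dim Z \le 1$.
\end{remark}

\begin{construction}
\label{constr:partial}
Let $f$ be a curve contraction. For each curve $C_i$ in $Z$, take a
local divisor meeting $C_i$ transversally at a general point. After
an \'etale base change, this yields a Cartier divisor
$D_i \subseteq X'$, finite over $X$, with
$D_i \cdot C_k = \delta_{ik}$. The base point free theorem, applied to
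$\sum_{k \ne i} D_k$, provides a factorization
$$
X' \ \to \ X'' \ \to \ X
$$
into crepant morphisms, where $X''$ is canonical and Gorenstein and
$C_i$ is the only curve of $Z$ contracted by $X' \to X''$.
\end{construction}

\begin{lemma}
\label{lem:sections}
Let $f$ be a curve contraction with smooth source and $\dim Z = 1$.
\begin{enumerate}
\item
If $\edim_p Z \le 3$ holds for all points $p \in Z$ and
$\edim_p Z \le 2$ for all but finitely many, then $X$ is lci at $x$.
\item
Assume that $X$ is lci at $x$. Then $n-2$ general elements of $\mm$
define a du Val singularity $S$, and $S' := f^{-1}(S)$ is a normal
surface dominated by the minimal resolution of $S$. In particular,
$\edim_p Z \le 3$ holds for all $p \in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), we may assume $n \ge 3$. By a dimension count, $n-3$ general
elements of $\mm$ have linearly independent differentials at all
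points of $Z$. So they define a smooth threefold $Y' \subseteq X'$
near $Z$ and a subscheme $Y \subseteq X$. Their Koszul complex on $X$
equals $Rf_*\cO_{Y'}$ and thus has no cohomology in negative degrees.
Hence they form a regular sequence and $f_*\cO_{Y'} = \cO_Y$ holds.
By adjunction, $Y' \to Y$ is a crepant resolution of a Gorenstein
threefold. Theorem~\ref{thm:known}~(i) shows that $Y$ is a hypersurface
at $x$. Therefore $X$ is lci at $x$.

We turn to~(ii). By Theorem~\ref{thm:known}~(ii), the surface $S$ is
du Val. Near $x$, it meets the image of the exceptional locus only
in~$x$. Thus, $S'$ is an integral lci surface whose dualizing sheaf is
generated by the pullback of a generator of $\omega_S$. Since $S$ is
canonical, this form has no poles on the normalization of $S'$. So the
conductor is trivial, and $S'$ is normal and crepant over $S$. In
particular, $S'$ has at most du Val singularities, and it contains $Z$.
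\end{proof}

\section{Deformations of curve contractions}

We show that a curve contraction can be enlarged without changing its
central fibre. This serves to remove the singularities of the source
and to realize deformations of subschemes of the central fibre.

\begin{proposition}
\label{prop:deform}
Let $f \colon X' \to X$ be a curve contraction with central fibre $Z$.
\begin{enumerate}
\item
There is a curve contraction $f_1 \colon X_1' \to X_1 \ni x_1$ with
smooth source and central fibre isomorphic to $Z$ such that $X$ is lci
at $x$ if and only if $X_1$ is lci at $x_1$.
\item
Let $X'$ be smooth and let $W_s$, $s \in \CC$, be a flat projective
family with $W_0 \subseteq Z$ and $h^0(\cO_{W_0}) = 1$. Then $f_1$ can
be chosen such that, over any given \'etale neighbourhood of $x_1$,
the general $W_s$ embeds into a fibre of $f_1$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:algebraize}
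Let $(X'_N)$ be a formal flat deformation of $X'$ over
$\CC[[s_1,\ldots,s_r]]$ whose total space is regular along $Z$. Then
there is a curve contraction $f_1 \colon X_1' \to X_1 \ni x_1$ with
smooth source such that the completion of that total space along $Z$
is cut out of the completion of $X_1'$ along its central fibre by a
regular sequence of $\widehat{\cO}_{X_1,x_1}$. The central fibres
agree, and $\widehat{\cO}_{X,x}$ is a quotient of
$\widehat{\cO}_{X_1,x_1}$ by a regular sequence.
\end{lemma}

\begin{proof}
Because of $H^1(\cO_{X'})=0$, the rings $H^0(\cO_{X'_N})$ form a flat
deformation of~$X$. The limit $R$ of their completions at $x$ is a
complete local Cohen--Macaulay ring, and $s_1,\ldots,s_r$ is a regular
sequence with quotient $\widehat{\cO}_{X,x}$. Because of
$H^2(\cO_{X'})=0$, an ample line bundle lifts to all $X'_N$.
Grothendieck's existence theorem yields a regular projective
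$R$-scheme $X^\sharp$ with $R\Gamma(\cO_{X^\sharp}) = R$.

Choose $P = \CC[[u_1,\ldots,u_d]] \subseteq R$ such that $R$ is finite
and free over $P$, an embedding $X^\sharp \subseteq \PP^m_P$ and a
finite locally free resolution of $\cO_{X^\sharp}$ on $\PP^m_P$.
By~\cite{Po}, the ring $P$ is a filtered colimit of smooth
$\CC[u_1,\ldots,u_d]$-algebras. Over one of them, say~$T$, our data
descend to a finite free $T$-scheme $X_1$, a subscheme
$X_1' \subseteq \PP^m_T$ with a morphism $f_1 \colon X_1' \to X_1$,
and a complex of vector bundles with zeroth homology $\cO_{X_1'}$.

The completion of $T$ at the image of the closed point of $\Spec P$
maps onto $P$, and the kernel is generated by a regular sequence. Our
complex becomes a resolution modulo this sequence. By Nakayama's
lemma, it is a resolution along $Z$ and the sequence is regular
on~$X_1'$. Consequently, $X_1'$ is smooth along $Z$, it has the same
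dimension as $X_1$, and its canonical bundle has degree zero on the
curves of $Z$. Base change and Nakayama's lemma give
$Rf_{1*}\cO_{X_1'} = \cO_{X_1}$ near the image $x_1$ of~$Z$. Shrinking
$X_1$, we obtain the desired curve contraction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deform}]
For~(i), we may assume that the singular locus of $X'$ is finite over
$X$. Then $\cT^1 := \mathcal{E}xt^1(\Omega_{X'},\cO_{X'})$ has affine
support. As $X'$ is lci and $H^2$ vanishes, we have
$\Ext^2(\Omega_{X'},\cO_{X'}) = 0$, and $\Ext^1(\Omega_{X'},\cO_{X'})$
maps onto $H^0(\cT^1)$. Take $r$ classes whose images generate $\cT^1$
at all points of $Z$. The corresponding first order deformation
extends to all orders, and the total space is regular along~$Z$.
Now apply Lemma~\ref{lem:algebraize}.

For~(ii), we construct a deformation of $X'$ over $\CC[[s]]$ containing
the given family, order by order. At each step, $X'$ lifts because of
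$H^2(T_{X'})=0$. The obstruction to lifting the embedding lies in
$H^1(T_{X'}\vert_{W_0})$. Since $H^1(T_{X'})$ maps onto this space, it
vanishes for a suitable choice of the lift of $X'$. Apply
Lemma~\ref{lem:algebraize}. The scheme parametrizing the closed
embeddings $W_s \to X_1'$ is locally of finite type and has a
$\CC[[s]]$-valued point dominating the $s$-line. This persists over
every \'etale neighbourhood of $x_1$. So the general $W_s$ embeds
into $X_1'$. It lies in a fibre, because $h^0(\cO_{W_s}) = 1$ holds
by semicontinuity.
\end{proof}

\section{Thickenings of the exceptional curve}
\label{sec:chain}

Throughout this section, $f$ is a curve contraction with smooth source
of dimension $n \ge 3$ and $Z$ is supported on a single curve
$C \cong \PP^1$. Let $\cI$ be the ideal of~$C$. The conormal bundle
$\cN := \cI/\cI^2$ has degree two. We write $\cO(a)$ for the line
bundle of degree $a$ on $C$.

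\begin{construction}
\label{constr:chain}
Set $\cI_0 := \cO_{X'}$ and $\cI_1 := \cI$. As long as there is a
non-zero homomorphism $\varphi_j \colon \cI_j \to \cO(-1)$, choose one
and set $\cI_{j+1} := \ker \varphi_j$. This defines a \emph{chain} of
subschemes
$$
C \ = \ Z_1 \ \subseteq \ Z_2 \ \subseteq \ Z_3 \ \subseteq \ \ldots
$$
Inductively, each $\varphi_j$ is surjective and $h^0(\cO_{Z_j}) = 1$
holds, since an image of degree less than $-1$ would give
$H^1(\cO_{Z_{j+1}}) \ne 0$. In particular, $Z_j \subseteq Z$. Set
$$
M_j := \cI_j/\cI_{j+1},
\qquad
\cV_j := (\cI_j/\cI\cI_j)/\text{torsion}.
$$
Denoting by $L_j$ the kernel and by $\cN_j$ the image of
$\cV_j \to \cN$, we obtain an exact sequence of vector bundles on $C$:
$$
0 \ \to \ L_j \ \to \ \cV_j \ \to \ \cN_j \ \to \ 0.
$$
Since every non-zero map $\cV_j \to \cO(-1)$ is surjective, all
summands of $\cV_j$ have degree at least $-1$.
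\end{construction}

\begin{lemma}
\label{lem:end}
Every chain can be continued to end with $Z_\ell = Z$, where $\ell$ is
the length of $f$.
\end{lemma}

\begin{proof}
The construction stops because of $Z_j \subseteq Z$. If it stops at
$j$, then $\cI_j\vert_C$ is globally generated. For $0 \le b < j$, the
sheaf $\cI_j^a\cI_b/\cI_j^a\cI_{b+1}$ is a quotient of
$(\cI_j\vert_C)^{\otimes a} \otimes M_b$ and hence has no $H^1$. The
theorem on formal functions gives $R^1f_*(\cI\cI_j) = 0$ at $x$. So
all sections of $\cI_j\vert_C$ lift to elements of $\mm$, which implies
$Z \subseteq Z_j$.
\end{proof}

\begin{definition}
For $j \ge 2$, we call $Z_j$ \emph{good} if $\cN_j$ is globally
generated and, at the generic point of $C$, one has
$\cI_j = \langle y^j, y_2, \ldots, y_{n-1} \rangle$ for some regular
system of parameters $y, y_2, \ldots, y_{n-1}$.
\end{definition}

\begin{remark}
\label{rem:steps}
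Let $Z_j$ be good. Then $\cN_j$ has rank $n-2$ and $L_j$ is a line
bundle, generically spanned by $y^j$. For $0 < a < j$, multiplication
defines non-zero maps
\begin{equation}
\label{eq:mult}
\cO(-2) \ \cong \ M_a \otimes M_{j-a} \ \to \ L_j.
\end{equation}
So $\deg L_j \ge -2$ holds. As $\cN_j$ is globally generated,
restriction is injective:
\begin{equation}
\label{eq:restr}
\Hom(\cV_j,\cO(-1)) \ \subseteq \ \Hom(L_j,\cO(-1)).
\end{equation}
Now let $j < \ell$. Then $\varphi_j$ is non-zero on $L_j$. Thus,
$\cI_{j+1}$ has again the required shape at the generic point, and
$\cV_j \cong \cO(-1) \oplus \cN_{j+1}$ holds. There are two cases.
If $\deg L_j = -1$, then $\cN_{j+1} = \cN_j$. If $\deg L_j = -2$, then
$\varphi_j\vert_{L_j}$ has a single zero $p_j \in C$ and
$\cN_j/\cN_{j+1}$ has length one and is supported at $p_j$. In the
second case, we call the step $j$ \emph{special}. Finally, $\cN_2$ is
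a subbundle of $\cN$ and we have
\begin{equation}
\label{eq:edim}
\deg \cN_2 \ = \ 3,
\qquad
\edim_p Z_i \ = \ 2 + \dim (\cN_2/\cN_i) \otimes \CC(p)
\quad \text{for } i \ge 2.
\end{equation}
\end{remark}

\begin{proposition}
\label{prop:unique}
Assume $\edim_p Z_j \le 3$ for all $p \in C$. Then $\cV_j$ has at most
one summand $\cO(-1)$. Moreover, $Z_2, \ldots, Z_j$ are good, and so
is $Z_{j+1}$ if $j < \ell$.
\end{proposition}

\begin{lemma}
\label{lem:growth}
Let $\cF^N \subseteq \cO_{X'}$ be ideals with zero set $C$ such that
$\cF^N \subseteq \cI^{\lfloor N/c \rfloor}$ holds for some fixed
$c>0$. Then $\chi(\cO_{X'}/\cF^N) \ge \varepsilon N^n$ holds for some
$\varepsilon > 0$ and all large~$N$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:basic}, the Euler characteristic equals $h^0$ and
thus is at least the colength of $f_*\cF^N$. Some power of $\cI$ lies
in $\mm\cO_{X'}$. Moreover, $\bigoplus_k f_*(\mm^k\cO_{X'})$ is finite
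over the Rees algebra of $\mm$, which gives
$f_*(\mm^k\cO_{X'}) \subseteq \mm^{k-k_0}$ for some $k_0$. The
assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We use induction on $j$. By Remark~\ref{rem:steps}, it suffices to
prove the first assertion, and for $j \ge 2$ we may assume that $Z_j$
is good. Suppose that there is a surjection
$\psi \colon \cV_j \to \cO(-1)^2$. Let $\cK$ be its kernel and
$\cJ \subseteq \cI_j$ the preimage of $\cK$. At the generic point
$\eta$ of $C$, consider the multiplicative filtration generated by
$\cI$, $\cI_j$ and $\cJ$ with the respective weights $1$, $j$ and
$j+1$. Let $\cF^i \subseteq \cO_{X'}$ be the preimage of its $i$-th
term and set $E_i := \cF^i/\cF^{i+1}$, a vector bundle on $C$.
We claim
\begin{equation}
\label{eq:series}
\sum_{i \ge 0} \chi(E_i) \, T^i \ = \ \frac{1}{(1-T^{j+1})^{n-2}}.
\end{equation}
This gives $\chi(\cO_{X'}/\cF^N) = O(N^{n-2})$ and so contradicts
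Lemma~\ref{lem:growth}.

For $j=1$, the bundle $\cK$ has rank $n-3$ and degree four, and $E_i$
is filtered by the $S^a(\cO(-1)^2) \otimes S^r\cK$ with $a+2r=i$.
The left hand side of~\eqref{eq:series} is
$$
\frac{1-3T}{(1-T)^3(1-T^2)^{n-3}}
+
\frac{4T^2}{(1-T)^2(1-T^2)^{n-2}},
$$
which equals the right hand side.

Now let $j \ge 2$. By~\eqref{eq:restr}, we have $L_j \cong \cO(-2)$ and
$\psi$ embeds $L_j$ as a subbundle of $\cO(-1)^2$. Hence
$\cN_j/\cK \cong \cO_C$ holds and $\cK$ has degree $b := \deg \cN_j$.
Moreover, all maps~\eqref{eq:mult} are isomorphisms. Set $M'_a := M_a$
for $0 \le a < j$ and $M'_j := L_j$.

\medskip
\noindent
\emph{Step 1: local equations.}
Fix $p \in C$, work in the complete local ring $A$ of $X'$ at~$p$, and
let $t \in A$ restrict to a parameter on $C$. Choose a complement of
$L_j$ in $\cV_j$ at $p$ which contains $\cK$, and let
$I^\circ \subseteq A$ be its preimage. The algebra $A/I^\circ$ is
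filtered with factors $M'_0, \ldots, M'_j$. Lifts $e_0,\ldots,e_j$ of
generators of these form a basis over $\CC[[t]]$. As the
maps~\eqref{eq:mult} are isomorphisms, the coefficient of $e_j$ in a
product defines a unimodular pairing. So $A/I^\circ$ is Gorenstein.

The ideals $I^\circ$ and $\cI_j$ have the same image in $\cN$. Thus,
$A/I^\circ$ has embedding codimension at most two, and by Serre's
theorem it is a complete intersection. We can therefore write
$$
I^\circ \ = \ \langle g, z, w_1, \ldots, w_{n-3} \rangle,
$$
where $g$ maps to zero in $\cV_j$, the tuple $w$ maps to a basis of
$\cK$, and $(z,w)$ maps to a basis of the chosen complement.

\medskip
\noindent
\emph{Step 2: local bases.}
Set $y := e_1$. At $\eta$, the elements $y,z,w$ form a regular system
of parameters, and our filtration is the monomial one with weights
$1$, $j$ and $j+1$. There, $e_a$ has order $a$ and $g$ has order $j+1$.
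Modulo $z$ and $w$, their initial forms are $c_ay^a$ and $cy^{j+1}$
with non-zero $c_a, c \in \CC((t))$. It follows that the initial forms
of the elements
$$
e_a g^m z^k w^\nu, \qquad 0 \le a \le j,
$$
arise from the monomials $y^{a+(j+1)m}z^kw^\nu$ by a triangular base
change with diagonal entries $c_ac^m$. On the other hand, $A$ is free
over $\CC[[t,g,z,w]]$ with basis $e_0,\ldots,e_j$. So those of the
above elements which have weight $i$ form a basis of $E_i$ at $p$.

Let $L'$ be the line bundle which agrees generically with
$M_1^{\otimes(j+1)}$ and is generated at each $p$ by $cy^{j+1}$; see
Step~3 for its existence. For two points $p$, the initial forms of the
parameters $y,z,w$ differ by a triangular substitution whose diagonal
blocks are the base changes of $M_1$, $\cN_j/\cK$ and $\cK$. Comparing
determinants, we see that $E_i$ has the same rank and degree as
\begin{equation}
\label{eq:model}
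\bigoplus_{a + jk + (j+1)r \, = \, i} M'_a \otimes S^r(L' \oplus \cK),
\qquad 0 \le a \le j.
\end{equation}

\medskip
\noindent
\emph{Step 3: the degree of $L'$.}
Express $(g,z,w)$ in terms of $n-1$ generators of $\cI$ at~$p$. Both
tuples are regular sequences, so the determinant of the coefficient
matrix generates $(I^\circ : \cI)/I^\circ = L_j$. Computing at $\eta$,
we find that this determinant equals $cy^jt^{\tau_p}$ up to a unit of
$\CC[[t]]$, where $\tau_p$ is the length of $\cN_2/\cN_j$ at $p$.
Consequently,
$$
L' \ = \ M_1 \otimes L_j \otimes \cO_C\Big(\sum \tau_p \, p\Big),
\qquad
\deg L' \ = \ -1-2+(3-b) \ = \ -b.
$$
So all symmetric powers of $L' \oplus \cK$ have degree zero. Moreover,
$\chi(M'_a)$ equals $1$ for $a=0$, equals $-1$ for $a=j$ and vanishes
otherwise. By~\eqref{eq:model}, the left hand side
of~\eqref{eq:series} is $(1-T^j)(1-T^j)^{-1}(1-T^{j+1})^{2-n}$, as
claimed.
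\end{proof}

\begin{lemma}
\label{lem:special}
The special steps of a chain have the following properties.
\begin{enumerate}
\item
If $\ell \ge 4$ holds, then the steps $2$ and $3$ are special.
\item
If $Z_4$ is good and step $4$ is special, then $p_2 = p_3$ holds.
\item
Let $Z_j$ be good. Whether step $j$ is special, and if so the point
$p_j$, depends only on the abstract schemes $Z_j \subseteq Z_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $\edim_p Z_j \le j$, so $Z_2$ and $Z_3$ are good.
Locally, $\cI_2$ equals $\langle y^2,z,w \rangle$ in suitable
coordinates $t,y,z,w$. This gives $L_2 = M_1^{\otimes 2}$. Adapting
the coordinates, we have $\cI_3 = \langle y^3,z,w \rangle$ away from
$p_2$ and
$$
\cI_3 \ = \ \langle y^2-tz, \, yz, \, z^2, \, w \rangle
$$
at $p_2$. Because of $tz^2 \in \cI\cI_3$, the bundle $L_3$ is generated
at $p_2$ by $yz$. Hence $L_3 = M_1 \otimes M_2$ holds, which
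proves~(i). In~(ii), the maps~\eqref{eq:mult} for $j=4$ are
isomorphisms. So the zero divisor of $M_1^{\otimes 4} \to L_4$ equals
both $p_2+p_3$ and $2p_2$.

For~(iii), consider the sheaf of local square zero extensions of $Z_j$
by $\cO(-1)$:
$$
\cT^1(Z_j,\cO(-1))
\ = \
\operatorname{coker}\big(T_{X'}\vert_C(-1) \to \cV_j^\vee(-1)\big).
$$
It depends only on $Z_j$. Modulo torsion, it equals $L_j^\vee(-1)$,
and the class of $Z_{j+1}$ maps to $\varphi_j\vert_{L_j}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lci}}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
We show by induction on the length $\ell$ that the base of every curve
contraction is lci at $x$. For $\ell=0$, the morphism is an
isomorphism near $x$.

First let $Z$ be reducible. Construction~\ref{constr:partial} gives
$X' \to X'' \to X$, where the first map is a curve contraction of
smaller length. By induction, $X''$ is lci at the image of the
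contracted curve. At all other points over $x$, it is locally
isomorphic to $X'$. So $X'' \to X$ is a curve contraction of smaller
length as well, and $X$ is lci at $x$. The assertion is now known for
all reducible central fibres of length at most $\ell$.

Let $Z$ be irreducible. By Proposition~\ref{prop:deform}~(i), we may
assume that $X'$ is smooth. Since the case $n=2$ is that of du Val
singularities, we assume $n \ge 3$. Fix a chain
$Z_1 \subseteq \ldots \subseteq Z_\ell = Z$. If $\edim_p Z \le 3$ holds
everywhere, then Proposition~\ref{prop:unique} and
Lemma~\ref{lem:sections}~(i) give the assertion. Otherwise, let $j$ be
minimal such that $\edim_p Z_{j+1} \ge 4$ holds for some~$p$. Then
$j \ge 3$ holds and $Z_2, \ldots, Z_{j+1}$ are good. We rule out the
two possible cases.

\medskip
\noindent
\emph{Case 1}: $j=3$.
There is a retraction $Z_4 \to C$, because the obstructions lie in
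$H^1(T_C(-1)) = 0$. It yields a splitting
$$
\cO_{Z_4} \ = \ \cO_C \ \oplus \ \cO_C(-p) \otimes \mathfrak{n}
$$
with a three-dimensional vector space $\mathfrak{n}$. The condition
$\edim_p Z_4 = 4$ says that the multiplication on the second summand
vanishes at $p$. For degree reasons, it is then induced by a constant
multiplication on $\mathfrak{n}$. Since $Z_4$ is good, we have
$\CC \oplus \mathfrak{n} \cong \CC[u]/\langle u^4 \rangle$. Set
$$
B_s := \CC[u]/\langle u^4-s \rangle,
\qquad
\cO_{W_s} := \cO_C \cdot 1 + \cO_C(-p) \otimes B_s
\ \subseteq \ \cO_C \otimes B_s.
$$
This is a flat family with $W_0 = Z_4$. For $s \ne 0$, the curve $W_s$
consists of four lines through a point of embedding dimension four.

Take $f_1$ as in Proposition~\ref{prop:deform}~(ii). By
Construction~\ref{constr:partial}, we may assume that there is an
$f_1$-ample line bundle of degree one on $C$. The degree of the fibres
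is upper semicontinuous, so we may also assume that all fibres have
length at most~$\ell$. A fibre containing $W_s$ with $s \ne 0$ is
reducible. Hence $X_1$ is lci at the point below it. This contradicts
Lemma~\ref{lem:sections}~(ii).

\medskip
\noindent
\emph{Case 2}: $j \ge 4$.
We have $\deg \cN_2 = 3$ and $\deg \cN_{j+1} \ge 0$. By~\eqref{eq:edim}
and Lemma~\ref{lem:special}~(i), the special steps up to $j$ are
exactly $2$, $3$ and $j$, and we have
$$
p \ = \ p_j \ \in \ \{p_2,p_3\},
\qquad
\edim_p Z_j \ = \ 3.
$$
So there is an $h \in \cI_{j,p} \cap \mm_p^2$ whose image in $\cN_j$
belongs to a local basis. Choose a local homomorphism
$\psi \colon \cI_j \to \cN_j \to \cO(-1)$ at $p$ sending $h$ to a
generator. Its class in $\cT^1(Z_j,\cO(-1))$ is torsion and thus
defines a global section supported at $p$. As $H^2$ vanishes on $C$,
this section comes from the class $\xi$ of a global square zero
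extension of $Z_j$ by~$\cO(-1)$.

Let $W_s$ be the extension with class $[Z_{j+1}] + s\xi$. Away from
$p$, it is locally isomorphic to $Z_{j+1}$. For general $s$, it is
defined at $p$ by $\ker(\varphi_j + s\psi)$, and
$(\varphi_j + s\psi)(h)$ is a generator. Then this kernel has the same
image in $\mm_p/\mm_p^2$ as $\cI_j$. Hence $W_s$ has embedding
dimension at most three everywhere.

Apply Proposition~\ref{prop:deform}~(ii) and contract only the support
of $W_s$ by means of Construction~\ref{constr:partial}. We obtain a
curve contraction with smooth source whose central fibre $Z'$ is
irreducible and contains $W_s$. Let $\ell' \ge j+1$ be its length.
Continue $Z_1 \subseteq \ldots \subseteq Z_j \subseteq W_s$ to a chain
ending with $Z'$. By Lemma~\ref{lem:special}~(iii), the steps $2$, $3$
and~$j$ are still special, with the same points. Using
Proposition~\ref{prop:unique} and~\eqref{eq:edim} inductively, we see
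that no further step is special and that $Z'$ is good, with embedding
dimension at most three everywhere.

Now both parts of Lemma~\ref{lem:sections} apply and provide a du Val
singularity $S$ and a partial resolution $S' \to S$ with exceptional
curve $C$. The bundle $\cN_{\ell'}$ of the new chain is globally
generated of degree zero. So it is trivial, and the $n-2$ general
equations of $S'$ form a basis of it. Thus, the singular points of
$S'$ on $C$ are exactly $p_2$ and $p_3$.

On the minimal resolution of $S$, the fibre is the fundamental cycle.
Hence $C$ occurs in this cycle with coefficient $\ell' \ge 5$. This
happens only for $E_8$. Removing the vertex with coefficient five from
the Dynkin diagram leaves two connected components, and removing the
one with coefficient six leaves three. We conclude $\ell' = 5$ and
$p_2 \ne p_3$. But then $j=4$ holds, contradicting
Lemma~\ref{lem:special}~(ii).
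\end{proof}

\section{Finite quotients}

\begin{proposition}
\label{prop:finite}
Let a finite group $\Gamma$ act freely in codimension one on a normal
$\QQ$-Gorenstein affine variety $Y$. If $y \in Y$ has
property~{\rm (D)}, then so does its image $x$ in $X := Y/\Gamma$.
\end{proposition}

We use precise inversion of adjunction in the following form. Let
$\Gamma \subseteq \mathrm{GL}(V)$ be finite without pseudoreflections,
and let $0 \in Y \subseteq V$ be an invariant log terminal hypersurface
germ on which $\Gamma$ acts freely in codimension one. Then
\begin{equation}
\label{eq:pia}
\mld_0(Y/\Gamma) \ = \ \mld_0(V/\Gamma, \, Y/\Gamma).
\end{equation}
This is due to Nakamura and Shibata~\cite[Thm.~1.5]{NS}. It is also a
case of precise inversion of adjunction for dlt pairs~\cite{La,PIA}.

\begin{lemma}
\label{lem:rotation}
Let $\Gamma \subseteq \mathrm{SL}(V)$ be finite with $\rk(g-1) \le 2$
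for all $g \in \Gamma$. Then $V/\Gamma$ is smooth or a hypersurface.
\end{lemma}

\begin{proof}
We may assume $V^\Gamma = 0$. Then $\dim V$ is the average of the
traces of the $1-g$. These lie in the real interval $[0,4]$ and one of
them is zero. So $\dim V \le 3$ holds. In dimension two, we get a du
Val singularity. In dimension three, $V$ has a real character. It has
no quaternionic summand, as the complementary character would be
trivial. Thus, $\Gamma$ is conjugate to a subgroup of $\mathrm{SO}(3)$.
Such a group has index two in a reflection group, and $V/\Gamma$ is a
double cover of $\CC^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We may assume that $\Gamma \ne 1$ fixes $y$ and that
$\mld_x(X) \ge n-1$ holds, and we use induction on $\vert\Gamma\vert$.
Minimal log discrepancies do not decrease on passing to a cover which
is \'etale in codimension one~\cite[Prop.~5.20]{KM}. So $y$ is at most
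compound du Val. Set $V := T_yY$. Up to \'etale equivalence, either
$Y=V$ holds, or $Y \subseteq V$ is defined by a semi-invariant $q$ of
order at least two, with character~$\chi$. In both cases, $\Gamma$
contains no pseudoreflections.

For $g \in \Gamma$, choose eigencoordinates on $V$ with eigenvalues
$e^{2\pi i\theta_k}$, where $0 < \theta_k \le 1$. Let $v_g$ be the
monomial valuation with weights $\theta_k$. For $Y=V$, put $\chi := 1$
and $v_g(q) := 0$. The valuation $v_g$ takes integer values on
invariant functions, so~\eqref{eq:pia} gives
\begin{equation}
\label{eq:age}
\sum \theta_k - v_g(q) \ \ge \ n-1.
\end{equation}
We add the inequalities for $g$ and $g^{-1}$. With $\mu := \rk(g-1)$
and $\sigma := v_g(q) + v_{g^{-1}}(q)$, we obtain $\mu \le 2$ in the
smooth case and $\mu + \sigma \le 4$ in the singular case. In the
latter, $\sigma$ is a positive integer because of
$\chi(g) = e^{2\pi i v_g(q)}$.

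Assume that $\Gamma_0 := \ker\chi$ is non-trivial and let
$1 \ne g \in \Gamma_0$. In the singular case, we have $\sigma \ge 2$.
So in both cases $\mu = 2$ holds and~\eqref{eq:age} is an equality,
which implies $\det g = 1$. By Lemma~\ref{lem:rotation}, the quotient
$V/\Gamma_0$ is lci. As $q$ is $\Gamma_0$-invariant, also $Y/\Gamma_0$
is lci and hence has property~(D). Now apply the induction hypothesis
to $\Gamma/\Gamma_0$.

Otherwise, $Y$ is singular and $\Gamma$ is generated by an element $g$
of order $r$ with $\chi(g) = e^{2\pi i/r}$. Then $V^g \subseteq Y$
holds, and freeness in codimension one yields $\mu \ge 3$. It follows
that $\sigma = 1$ and $v_g(q) = 1/r$. This is impossible, since all
$\theta_k$ are at least $1/r$ and $q$ has order at least two.
\end{proof}

\section{Proof of Theorems~\ref{thm:cplone} to~\ref{thm:reduction}}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
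We show~(i). Assume $\mld_x(X) \ge n-1$. By crepancy, the same bound
holds at every point of the fibre, closed or not. So $X'$ is at most
compound du Val along the fibre, and in particular lci and canonical.
Let $p$ be a general point of a component of the fibre of dimension
$d \ge 1$. Theorem~\ref{thm:known} gives
$$
n \ \ge \ \mld_p(X') \ \ge \ n-1+d.
$$
Thus, $d=1$ holds and $p$ is a smooth point of $X'$. By
Theorem~\ref{thm:lci}, the variety $X$ is lci at $x$, and
Theorem~\ref{thm:known}~(ii) applies.

We turn to~(ii). The finite group $G/G^0$ acts freely in codimension
one on $Y \quot G^0$. By Proposition~\ref{prop:finite}, we may assume
that $G$ is a torus. For a character in general position, all
semistable points have finite isotropy. The set $Y^{ss}$ of these
points contains every closed free orbit, and the fibres of
$Y^{ss} \to X' := Y^{ss}/G$ have constant dimension. By strong
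stability, the projective morphism $X' \to X$ is an isomorphism in
codimension one and hence crepant.

By Luna's slice theorem, $X'$ is \'etale locally of the form
$S/\Gamma$, where $\Gamma$ is finite and acts freely in codimension
one, and $S \times G$ is \'etale over $Y$. Multiplying by a smooth
variety changes neither the difference of dimension and minimal log
discrepancy nor the property of being at most compound du Val. So the
points of $S$ have property~(D). Proposition~\ref{prop:finite}
and~(i) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Assume $\mld_x(X) \ge n-1$. By~\cite{La}, the minimal log discrepancy
is lower semicontinuous on closed points. Together with
Theorem~\ref{thm:known}~(iii), this shows that $X$ is canonical
near~$x$. By~\cite[Cor.~1.4.3]{BCHM}, there is a projective crepant
birational morphism onto a neighbourhood of $x$ from a
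$\QQ$-factorial terminal variety. Now apply
Theorem~\ref{thm:descent}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
The first assertion follows from Theorems~\ref{thm:descent}~(ii)
and~\ref{thm:known}~(ii). For the second one, shrink $X$ and let
$\widetilde{X} \to X$ be the index one cover. Outside a set of
codimension two, $Y \to X$ is a torsor, so the pullback of $K_X$ is
linearly equivalent to the Cartier divisor $K_Y$. Hence the induced
cyclic cover $\widetilde{Y} \to Y$ is \'etale and $\widetilde{Y}$ is
lci. The variety $\widetilde{X}$ is a strongly stable quotient of a
component of $\widetilde{Y}$ by its stabilizer in~$G$. Its minimal log
discrepancy over $x$ is an integer greater than $n-2$. Thus, the first
assertion applies to $\widetilde{X}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cplone}]
We show by induction on $n$ that $X$ is \'etale locally as in
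Theorem~\ref{thm:ci}. By Sumihiro's theorem, we may assume that $X$ is
affine. Then it is given by a polyhedral divisor on a smooth curve
$B$; see~\cite{LS} for this description and the following two facts.
If $B$ is affine, then $X$ is \'etale locally toric, and we use the
Cox construction for toric varieties. If $B$ is projective, then
$B \cong \PP^1$ holds because $X$ has rational singularities. In this
case, $X$ is rational and all invariant functions are constant.

A non-constant unit of $\cO(X)$ is then homogeneous of non-zero
weight. If there is one, then a finite \'etale cover of $X$ is of the
form $F \times \CC^*$ with $F$ log terminal of complexity one, and the
induction hypothesis applies to $F$. If there is none, then the Cox
ring of $X$ is a normal complete intersection, defined by trinomials;
see~\cite{HW} and~\cite[Sec.~2]{ABHW}. The variety $X$ is a strongly
stable quotient of its spectrum by a quasitorus.
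\end{proof}

\end{document}
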